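\documentclass[aps,reprint,pra]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The least entanglement needed to describe two-mode squeezed-light experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calixto and Saldanha [arXiv:2304.02417] showed that the noise reduction in two-mode squeezing experiments can be accounted for with no entanglement between signal and idler. They left open the entanglement of the four modes, local oscillators included. Here we find how far entanglement can be removed from the description. For every four-mode state, the entanglement of formation between the two homodyne stations is at least $zf(\Delta/z)$. In this expression $\Delta$ is the measured noise, $z$ is a measured intensity imbalance between local oscillators and signals, and $f(e^{-2r})$ is the entanglement of a two-mode squeezed vacuum. The bound is the exact infimum for all $0<\Delta<z\le1$. It is approached by states that become fully separable when any one mode is discarded. The proof extends the theorem of Giedke \textit{et al.} [Phys. Rev. Lett. \textbf{91}, 107901 (2003)] from canonical quadratures to arbitrary observables. We also construct a channel that converts a signal and its local oscillator into one mode with exactly the same normally ordered moments. This gives a bound for arbitrarily correlated pulses, which is tight for strong local oscillators.
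\end{abstract}

\maketitle

\section{Introduction}

Two-mode squeezed light is the standard entangled resource of continuous-variable quantum information. It is characterized by homodyne detection, and the usual analysis takes the local oscillators to be intense coherent states. A laser, however, is described equally well by a mixture of Fock states \cite{molmer}. This observation led to a long discussion of what such experiments demonstrate \cite{rudolph,vanenk,bartlett}. Calixto and Saldanha \cite{calixto} carried out the Fock-state analysis for two-mode squeezing. Their four-mode state reproduces the usual noise for strong local oscillators, although its signal and idler are neither squeezed nor entangled. They did not analyze the entanglement of the four modes together. Since different states explain the same data, the quantity that the data determine is the least entanglement among all of them.

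Two lines of work bear on this quantity. The first assumes that canonical quadratures are measured. Giedke \textit{et al.} \cite{giedke} proved that the two-mode squeezed vacuum is the least entangled state with a given Einstein-Podolsky-Rosen (EPR) variance. Adesso \cite{adesso} recently determined the entanglement of formation of all two-mode Gaussian states and proved its additivity. Related multimode results are given in Refs.~\cite{gao,mehrabi}. These theorems do not apply directly to photocurrents obtained with local oscillators in an unknown quantum state. Applied to the signal and idler of Ref.~\cite{calixto}, they correctly give zero.

The second line allows arbitrary local oscillators. Ferris \textit{et al.} \cite{ferris} derived entanglement criteria for this case from the inequality of Raymer \textit{et al.} \cite{raymer}, and further tests appear in Refs.~\cite{haseler,lee,krishnaswamy}. These detect entanglement or squeezing without determining the minimum amount. Kato \textit{et al.} \cite{kato} approximate the first two moments of an ideal homodyne detector, with error bounds. For collective spins, Fadel \textit{et al.} \cite{fadel} turn variance criteria into bounds on the best separable approximation and the generalized robustness. To our knowledge, no optimal bound on the entanglement of formation has been found in this setting.

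Here we obtain that bound, Eq.~(\ref{main}), with no assumption on the form of the four-mode state. It is approached by states of the kind used in Ref.~\cite{calixto}. Thus the entanglement between signal and idler can always be removed from the description, while a definite amount between the two stations must remain. We then treat trains of pulses with arbitrary correlations.

\section{Measured quantities for arbitrary local oscillators}

We consider the detection stage of Ref.~\cite{calixto}. Station $A$ receives the signal $a$ and a local oscillator $c$. Station $B$ receives the idler $b$ and a local oscillator $d$. Each station mixes its two modes on a balanced beam splitter and counts the photons at both outputs with ideal detectors. At station $A$ the sum of the counts is $N_A=n_a+n_c$. Their difference is $c^\dagger a\,e^{-i\theta}+a^\dagger c\,e^{i\theta}$, where $\theta$ is an adjustable phase. Station $B$ is analogous.

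The difference is normalized with a shot-noise level $s_A=s(N_A)$, where $s$ is any positive function. The usual choice is a constant, $s=\beta^2$. Another choice is the pulse-by-pulse normalization $s(N)=\max(N,1)$. With $s_B=s(N_B)$, define
\begin{equation}
A=\frac{c^\dagger a}{\sqrt{s_A}},\qquad B=\frac{d^\dagger b}{\sqrt{s_B}}.
\end{equation}
The normalized signals are $X_A(\theta)=Ae^{-i\theta}+A^\dagger e^{i\theta}$ and the corresponding $X_B(\theta)$. They are not canonical quadratures, because
\begin{equation}
Z_A\equiv[A,A^\dagger]=\frac{n_c-n_a}{s_A},\quad
Z_B\equiv[B,B^\dagger]=\frac{n_d-n_b}{s_B}.
\end{equation}
We assume only that $A^\dagger A$, $B^\dagger B$, $N_A/s_A$, and $N_B/s_B$ have finite mean values.

We use two measured numbers. The first is the EPR noise
\begin{equation}\label{Delta}
\begin{split}
\Delta={}&\tfrac14\Var[X_A(0)+X_B(\pi)]\\
&+\tfrac14\Var[X_A(\pi/2)+X_B(\pi/2)].
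\end{split}
\end{equation}
With $L=A-B^\dagger-\av{A-B^\dagger}$ we have $\Delta=\av Q$, where
\begin{equation}\label{Q}
Q=\tfrac12(L^\dagger L+LL^\dagger).
\end{equation}
The second number is the imbalance
\begin{equation}\label{z}
z=\av{\mathcal Z},\qquad
\mathcal Z=\tfrac12[\min(Z_A,1)+\min(Z_B,1)],
\end{equation}
which is obtained by counting photons with the beam splitters removed. For a two-mode squeezed vacuum with squeeze parameter $r$, suitable phase origins, and intense coherent local oscillators, $\Delta\to e^{-2r}$ and $z\to1$.

The entanglement $E(\psi)$ of a pure state is the von Neumann entropy $S$ of station $A$, with natural logarithms. The entanglement of formation $E_F(\rho)$ is the infimum of the average of $E(\psi)$ over the pure-state decompositions of $\rho$. Neither increases on average under local operations \cite{bennett}. For a two-mode squeezed vacuum $E=f(e^{-2r})$, where
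\begin{equation}\label{f}
f(e^{-2r})=\cosh^2r\ln\cosh^2r-\sinh^2r\ln\sinh^2r
\end{equation}
for $r\ge0$. We set $f(\Delta)=0$ for $\Delta\ge1$ and $f(0)=\infty$. For canonical quadratures, the theorem of Ref.~\cite{giedke} reads $E_F\ge f(\Delta)$.

\section{Describing the experiment with the least possible entanglement}\label{sec:result}

We first note that signal-idler entanglement can be removed from any description, with no change in any counting statistics. This is an application of the usual averaging over phase references \cite{bartlett,wiseman}. Given a four-mode state $\rho$, let $\bar\rho$ be its average over the local rotations $e^{i\chi_AN_A+i\chi_BN_B}$. All the measurements above commute with $N_A$ and $N_B$, so they cannot distinguish $\bar\rho$ from $\rho$.

After mode $c$ is traced out, $\bar\rho$ commutes with $n_a$. It then has the form $\sum_m\ket m\bra m_a\otimes\rho^{(m)}_{bd}$, which is separable between the stations. The same holds if any other mode is traced out. The reduced state of $a$ and $b$ is diagonal in the Fock basis, so it is neither entangled nor squeezed.

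The entanglement between the complete stations cannot be removed. Our main result is the following.

\textit{Every four-mode state with $z>0$ satisfies}
\begin{equation}\label{main}
E_F(ac\,|\,bd)\ \ge\ z\,f(\Delta/z).
\end{equation}
\textit{For every $0<\Delta<z\le1$ there is a sequence of states whose noise and imbalance tend to $(\Delta,z)$ and whose entanglement tends to the right-hand side. Every three-mode reduced state in this sequence is fully separable.}

In the second statement the normalization is either pulse by pulse or a constant that grows along the sequence. We prove this statement now and the inequality in Sec.~\ref{sec:proof}.

Let $t=\tanh r$, let $K$ be a positive integer with $s(K)=K$, and consider
\begin{equation}\label{PsiK}
\ket{\Psi_K}=\sum_{m=0}^KC_m\ket m_a\ket{K-m}_c\ket m_b\ket{K-m}_d,
\end{equation}
with normalized coefficients $C_m\propto t^m$. This is the component of the state of Ref.~\cite{calixto} that has $K$ photons at each station. Tracing out any one mode leaves a mixture of products of Fock states.

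On this state $A$ and $B$ lower the local index $m$ with amplitude $\sqrt{F_m}$, where $F_m=m(K-m+1)/K$. Also $\av A=\av B=0$ and $Z_A,Z_B\le1$. Therefore
\begin{equation}
\begin{split}
\Delta&=\sum_{m=1}^KF_m(C_{m-1}-C_m)^2,\\
z&=\sum_{m=1}^KF_m(C_{m-1}^2-C_m^2)=1-\frac{2\av{n_a}}K.
\end{split}
\end{equation}
Corresponding terms of the two sums have the ratio $(1-t)/(1+t)=e^{-2r}$. Hence $\Delta=e^{-2r}z$ exactly, for every $K$.

Truncating a geometric distribution lowers its mean, so $\av{n_a}\le\sinh^2r$. The geometric distribution maximizes the entropy under this constraint, so $E(\Psi_K)\le f(e^{-2r})$. Together with Eq.~(\ref{main}), this gives
\begin{equation}\label{sandwich}
\begin{split}
&zf(\Delta/z)\le E(\Psi_K)\le f(\Delta/z),\\
&z\ge1-\frac{2\sinh^2r}{K}.
\end{split}
\end{equation}
Thus the state (\ref{PsiK}) is optimal up to a relative error of at most $2\sinh^2r/K$.

Now prepare $\Psi_K$ with probability $q$ and the four-mode vacuum otherwise. Both $\Delta$ and $z$ are multiplied by $q$, and $E_F\le qf(e^{-2r})$. As $K\to\infty$ the data tend to $(qe^{-2r},q)$, which can be any point with $0<\Delta<z\le1$. By Eq.~(\ref{main}), $E_F$ tends to $qf(e^{-2r})$, as claimed.

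The bound is positive exactly when $\Delta<z$. With the pulse-by-pulse normalization and $\av{Z_A},\av{Z_B}\ge0$, this is the entanglement condition of Raymer \textit{et al.} \cite{raymer}. Equation~(\ref{main}) is therefore the optimal quantitative form of that condition.

With a constant normalization, the minimum in Eq.~(\ref{z}) cannot be omitted. To see this, fix $s=\beta^2$ and take $q=\beta^2/K$ in the mixture above. As $K\to\infty$ we have $\Delta\to e^{-2r}$, $\av{n_c}\to\beta^2$, and $\av{Z_A}=\av{Z_B}\to1$, while $E_F\to0$. So the variances and mean intensities that enter the separability criterion of Ref.~\cite{ferris} can show an arbitrarily strong violation with arbitrarily little entanglement.

\section{An entropy inequality for arbitrary observables}\label{sec:proof}

We work with the tangents of $f$, as is usual for convex entanglement measures \cite{guhne}. Differentiating Eq.~(\ref{f}) gives, for $y>1$,
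\begin{equation}\label{M}
-f'\!\left(\frac{y-1}{y+1}\right)=M(y)\equiv\frac{2y\ln y}{(y-1)^2}.
\end{equation}
We can write
\begin{equation}
M(y)=2\left(1+\frac1{y-1}\right)\int_0^\infty\frac{du}{(u+1)(u+y)}.
\end{equation}
Both factors are positive, decreasing, and convex for $y>1$. Hence $M$ is convex there and decreases from $\infty$ to $0$, and $f$ is convex.

For $\mu>0$, define $\Delta_\mu$ by $f'(\Delta_\mu)=-\mu$, and put $\nu=\nu(\mu)=f(\Delta_\mu)+\mu\Delta_\mu$. Then
\begin{equation}\label{legendre}
f(\Delta)=\sup_{\mu>0}[\nu(\mu)-\mu\Delta],\quad
\nu(\mu)=\int_0^\mu\Delta_{\mu'}\,d\mu'.
\end{equation}

Let $\rho$ have eigenvalues $p_i=\sigma_i^2$, with $\sigma_i\ge0$. For an operator $A$ with matrix elements $A_{ij}$ in the eigenbasis of $\rho$, define
\begin{equation}\label{I}
I(A,\rho)=\|[A,\sqrt\rho]\|_2^2=\sum_{i,j}|A_{ij}|^2(\sigma_i-\sigma_j)^2.
\end{equation}
This is a form of the Wigner-Yanase skew information \cite{wigner}. The central step is the following inequality.

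\textit{For every state $\rho$ and every operator $A$ on a space of finite dimension $D$, with $Z=[A,A^\dagger]$,}
\begin{equation}\label{LSI}
S(\rho)+\mu I(A,\rho)\ \ge\ \nu\Tr[\rho\min(Z,1)].
\end{equation}

To prove it, order the eigenvalues as $p_1\ge\dots\ge p_D$ and set
\begin{equation}
W(u,v)=\nu(u-v)-\mu(\sqrt u-\sqrt v)^2.
\end{equation}
With $W_k=W(p_k,p_{k+1})$, define
\begin{equation}\label{g}
g_i=\max_{i\le j\le D}\ \sum_{k=i}^{j-1}W_k,
\end{equation}
where the empty sum is zero. We claim that
\begin{subequations}
\begin{align}
&0\le g_i\le\nu p_i,\label{g1}\\
&g_i-g_j\ge W(p_i,p_j)\quad\text{for all }i,j,\label{g2}\\
&\textstyle\sum_ig_i\le S(\rho).\label{g3}
\end{align}
\end{subequations}

The lower bound in Eq.~(\ref{g1}) comes from the empty sum. The upper bound follows from $W_k\le\nu(p_k-p_{k+1})$.

For Eq.~(\ref{g2}), first let $i<j$. The definition gives $g_i\ge g_j+\sum_{k=i}^{j-1}W_k$. The steps $\sigma_k-\sigma_{k+1}$ are nonnegative, so the sum of their squares is at most $(\sigma_i-\sigma_j)^2$. Hence $\sum_{k=i}^{j-1}W_k\ge W(p_i,p_j)$. For $i>j$ we use
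\begin{equation}
g_k=\max(0,W_k+g_{k+1})\le g_{k+1}+\nu(p_k-p_{k+1}).
\end{equation}
Summing from $k=j$ to $i-1$ gives $g_i-g_j\ge\nu(p_i-p_j)\ge W(p_i,p_j)$.

For Eq.~(\ref{g3}) we split the entropy into contributions from tail sums. Beigi and Rahimi-Keshari \cite{beigi} used this device for a harmonic oscillator. The function
\begin{equation}
h(x,v)=(x+v)\ln(x+v)-x\ln x-v\ln v
\end{equation}
is nondecreasing in each of its nonnegative arguments. For $u>v\ge0$, choose $r$ with $\tanh^2r=v/u$. Equations~(\ref{legendre}) and (\ref{f}) then give
\begin{equation}\label{Wh}
\begin{split}
W(u,v)&=(u-v)(\nu-\mu e^{-2r})\\
&\le(u-v)f(e^{-2r})=h(u-v,v).
\end{split}
\end{equation}
For $u=v$, both $W(u,v)$ and $h(u-v,v)$ vanish.

Given $i<j$, take $u=p_i+\dots+p_{j-1}$ and $v=p_{i+1}+\dots+p_j$, so that $u-v=p_i-p_j\ge0$. The triangle inequality for Euclidean vectors gives $\sum_{k=i}^{j-1}(\sigma_k-\sigma_{k+1})^2\ge(\sqrt u-\sqrt v)^2$. With $T_i=\sum_{k\ge i}p_k$, we obtain
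\begin{equation}
\sum_{k=i}^{j-1}W_k\le W(u,v)\le h(p_i-p_j,v)\le h(p_i,T_{i+1}).
\end{equation}
Thus $g_i\le h(p_i,T_{i+1})=T_i\ln T_i-T_{i+1}\ln T_{i+1}-p_i\ln p_i$. Since $T_1=1$ and $T_{D+1}=0$, the sum over $i$ gives Eq.~(\ref{g3}).

Now multiply Eq.~(\ref{g2}) by $|A_{ij}|^2$ and sum over $i$ and $j$. Since $\sum_j(|A_{ij}|^2-|A_{ji}|^2)=Z_{ii}$, the result is
\begin{equation}\label{flow}
\sum_ig_iZ_{ii}\ \ge\ \nu\Tr(\rho Z)-\mu I(A,\rho).
\end{equation}
The operator $Z^>=Z-\min(Z,1)$ is positive, and $Z\le1+Z^>$. By Eqs.~(\ref{g1}) and (\ref{g3}), the left side of Eq.~(\ref{flow}) is at most $S(\rho)+\nu\Tr(\rho Z^>)$. This proves Eq.~(\ref{LSI}).

We next relate $I$ to the measured noise, by the same step as in Ref.~\cite{giedke}. Let $\ket\psi=\sum_i\sigma_i\ket i\ket i$ be a Schmidt decomposition, with the local spaces padded to equal dimension if necessary. Absorb the constant in $L$ into $A$, which does not change $I$. With $u=A_{ij}$ and $v=B_{ij}^*$,
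\begin{equation}
\begin{split}
&|\bra{i,j}L\ket\psi|^2+|\bra{j,i}L^\dagger\ket\psi|^2\\
&\quad=|u\sigma_j-v\sigma_i|^2+|u\sigma_i-v\sigma_j|^2\\
&\quad=(|u|^2+|v|^2)(\sigma_i-\sigma_j)^2+2\sigma_i\sigma_j|u-v|^2.
\end{split}
\end{equation}
Summing over $i$ and $j$ gives, for any value of the constant in $L$,
\begin{equation}\label{QI}
\bra\psi Q\ket\psi\ge\tfrac12[I(A,\rho_A)+I(B,\rho_B)],
\end{equation}
where $\rho_A$ and $\rho_B$ are the reduced states of $\psi$.

If $\psi$ has definite $N_A$ and $N_B$, both local spaces are finite dimensional. Applying Eq.~(\ref{LSI}) to each station and using Eq.~(\ref{QI}), we find
\begin{equation}\label{linear}
E(\psi)+\mu\bra\psi Q\ket\psi+\nu\bra\psi(1-\mathcal Z)\ket\psi\ge\nu.
\end{equation}
This extends to every pure state. Indeed, local measurements of $N_A$ and $N_B$ do not increase $E$ on average, and they commute with $Q$ and $\mathcal Z$.

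All terms on the left of Eq.~(\ref{linear}) are nonnegative, so we may average it over any decomposition of a mixed state. In doing so we keep the constant in $L$ at its value for the mixed state. We get $E_F\ge\nu z-\mu\Delta$ for every $\mu>0$. By Eq.~(\ref{legendre}), the supremum over $\mu$ is $zf(\Delta/z)$, which proves Eq.~(\ref{main}).

The optical form of $A$ and $B$ was used only to reduce to finite dimension. Equation~(\ref{main}) therefore holds for any local operators $A$ and $B$ of a finite-dimensional bipartite system, with $\Delta$ and $z$ defined by Eqs.~(\ref{Q}) and (\ref{z}). For example, take two ensembles of $N$ two-level atoms each, with $A=J_+^A/\sqrt N$ and $B=J_+^B/\sqrt N$. The bound then holds with
\begin{equation}
\begin{split}
\Delta&=[\Var(J_x^A-J_x^B)+\Var(J_y^A+J_y^B)]/N,\\
z&=\av{J_z^A+J_z^B}/N.
\end{split}
\end{equation}
Neither permutation symmetry nor a large polarization is required.

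\section{Trains of correlated pulses}\label{sec:pulses}

Successive pulses from a laser can be correlated \cite{vanenk,calixto}. A bound for each pulse does not by itself give a bound for the train that grows with its length, because $E_F$ is not additive in general \cite{hastings}. Consider $n$ pulses in an arbitrary joint state of $4n$ modes. For each pulse define
\begin{equation}\label{eps}
\varepsilon=\Big\langle\frac{n_a}{s_A}+\frac{n_b}{s_B}
+\frac12\Big|\frac{N_A}{s_A}-1\Big|+\frac12\Big|\frac{N_B}{s_B}-1\Big|\Big\rangle.
\end{equation}
With the pulse-by-pulse normalization, $\varepsilon=1-z$. We show that \textit{the entanglement of the whole train between the two stations satisfies}
\begin{equation}\label{train}
E_F\ \ge\ \sum_{k=1}^nf(\Delta_k+\varepsilon_k).
\end{equation}

The proof converts the two modes at each station into one canonical mode $\tilde a$. Such maps are known as squashing operations \cite{beaudry}. The one in Ref.~\cite{kato} reproduces the first two homodyne moments approximately. The map below reproduces all normally ordered moments exactly.

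Fix $N_A=N\ge1$. Write $\ket m$ for $\ket m_a\ket{N-m}_c$ and put $A_N=c^\dagger a/\sqrt N$. Define
\begin{equation}\label{uw}
u_m=\prod_{i=0}^{m-1}\frac N{N-i},\qquad
u_m=\sum_{l=0}^m\binom ml w_l,
\end{equation}
for $0\le m\le N$, where the second relation determines the $w_l$. In Appendix~\ref{app:pos} we show that $w_l\ge0$. With an auxiliary mode, we can therefore define
\begin{equation}\label{V}
V\ket m=\sum_{l=0}^m\sqrt{\binom ml\frac{w_l}{u_m}}\ \ket{m-l}_{\tilde a}\ket l_{\rm aux}.
\end{equation}
These vectors are normalized by Eq.~(\ref{uw}). They are orthogonal because their total photon numbers differ, so $V$ is an isometry.

Using $(m-l)\binom ml=m\binom{m-1}l$ and $u_{m-1}/u_m=(N-m+1)/N$, we find
\begin{equation}
\tilde aV\ket m=\sqrt{\frac{m(N-m+1)}N}\,V\ket{m-1}=VA_N\ket m.
\end{equation}
Consequently,
\begin{equation}\label{moments}
V^\dagger\tilde a^{\dagger j}\tilde a^kV=A_N^{\dagger j}A_N^k\qquad\text{for all }j,k\ge0.
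\end{equation}

The channel measures $N$, applies $V$, and discards the auxiliary mode. For $N=0$ it outputs the vacuum. Since Eq.~(\ref{moments}) is an operator identity, joint moments of several stations and pulses are preserved too. Thus any lower bound on an entanglement monotone in terms of normally ordered moments of canonical modes also holds for the pulse-by-pulse normalized homodyne operators.

For a general normalization we have $A=\sqrt{G_A}\,A_N$, with $G_A=N/s(N)$. We follow $V$ by a quantum-limited attenuator or amplifier of gain $G_A$. In the Heisenberg picture, the complete channel maps
\begin{equation}
\tilde a\mapsto A,\qquad
\tilde a^\dagger\tilde a\mapsto A^\dagger A+\max(G_A-1,0).
\end{equation}
Since $Z_A=G_A-2n_a/s_A$, it follows that
\begin{equation}
\tilde a^\dagger\tilde a+\tfrac12\mapsto
\tfrac12(A^\dagger A+AA^\dagger)+\frac{n_a}{s_A}+\tfrac12|G_A-1|.
\end{equation}
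Apply this channel to every pulse at both stations. The mean values and the cross terms in Eq.~(\ref{Q}) are unchanged. The output modes therefore have finite energy, and the $k$th pair has canonical EPR noise exactly $\Delta_k+\varepsilon_k$.

For $n$ canonical modes in a state $\rho$ of finite energy, and for any $\mu_k>0$,
\begin{equation}\label{multi}
S(\rho)+\sum_k\mu_kI(\tilde a_k,\rho)\ge\sum_k\nu(\mu_k).
\end{equation}
This is a form of the Gaussian additivity and tensorization results of Refs.~\cite{adesso,mehrabi}, and we do not claim it as new. Appendix~\ref{app:multi} gives a short proof of the form needed here.

Equation~(\ref{QI}) remains valid for pure states of finite energy, because Schmidt vectors with $\sigma_i>0$ lie in the domains of the mode operators. Combine it with Eq.~(\ref{multi}) at both stations and average over decompositions. The output state then has $E_F\ge\sum_k[\nu(\mu_k)-\mu_k(\Delta_k+\varepsilon_k)]$. The channels are local, so the input obeys the same bound. Optimizing each $\mu_k$ gives Eq.~(\ref{train}).

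As an application, consider the statistics predicted by the usual theory for a lossy experiment. A two-mode squeezed vacuum is transmitted with efficiency $\eta$ in each arm. The local oscillators are coherent with amplitude $\beta$, and $s=\beta^2$. Put $\Delta_0=1-\eta+\eta e^{-2r}$ and $\bar n=\eta\sinh^2r$. Then $\av{A^\dagger A}=\bar n(1+\beta^{-2})$, $\av{Z_A}=1-\bar n/\beta^2$, and $\av{AB}=\av{ab}$, so $\Delta=\Delta_0+\bar n/\beta^2$. Also $\av{|n_c-\beta^2|}\le\beta$, so $\varepsilon\le1/\beta+3\bar n/\beta^2$.

Let $E_{\min}(n)$ be the infimum of $E_F$ over all states of $n$ pulses that reproduce these single-pulse counting statistics. Then
\begin{equation}\label{lossy}
f\!\left(\Delta_0+\frac1\beta+\frac{4\bar n}{\beta^2}\right)
\le\frac{E_{\min}(n)}n\le f(\Delta_0).
\end{equation}
The lower bound is Eq.~(\ref{train}). For the upper bound, the lossy two-mode state has $E_F=f(\Delta_0)$ \cite{giedke}. Adding the local oscillators and forming $\bar\rho$ are local operations, and we take $n$ copies of the result. This description involves no absolute optical phase and no signal-idler entanglement. Equation~(\ref{lossy}) shows that it is optimal as $\beta\to\infty$, uniformly in $n$.

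\section{Conclusion}

We have determined the least entanglement with which a two-mode squeezing experiment can be described, given its noise $\Delta$ and imbalance $z$. No entanglement is needed between signal and idler, or between the stations once any mode is discarded. Between the complete stations the infimum is $zf(\Delta/z)$, over all states of the signals and local oscillators. For strong and stable local oscillators this is the entanglement that the coherent-state analysis assigns to the twin beams. The two pictures compared in Ref.~\cite{calixto} thus place the entanglement in different modes but require the same amount.

Two questions remain open. At a fixed finite photon number, Eq.~(\ref{sandwich}) determines the minimum only within a factor $z$. For trains of pulses, we have shown that Eq.~(\ref{train}) is tight only as $\varepsilon\to0$. We have not proved the stronger inequality $E_F\ge\sum_kz_kf(\Delta_k/z_k)$.

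\appendix

\section{}\label{app:pos}

Here we show that the coefficients $w_l$ of Eq.~(\ref{uw}) are nonnegative. Let $(\delta u)_k=u_{k+1}-u_k$. Newton's interpolation formula gives $w_l=(\delta^lu)_0$. We have $(\delta u)_k=\gamma_ku_k$, with $\gamma_k=k/(N-k)\ge0$. For $j\ge1$ and $k+j<N$,
\begin{equation}
(\delta^j\gamma)_k=\frac{N\,j!}{(N-k)(N-k-1)\cdots(N-k-j)}>0.
\end{equation}
For $k+l<N$, the Leibniz rule for finite differences gives
\begin{equation}
(\delta^{l+1}u)_k=\sum_{j=0}^l\binom lj(\delta^j\gamma)_k(\delta^{l-j}u)_{k+j}.
\end{equation}
Since $u_k>0$, induction on the order shows that $(\delta^lu)_k\ge0$ whenever $k+l\le N$.

\section{}\label{app:multi}

Here we prove Eq.~(\ref{multi}), omitting the tildes. We test the second variation at a minimizer. Frank and Lieb \cite{frank} used this strategy for the Hardy-Littlewood-Sobolev inequality, and it also enters the proof of the entropy photon-number inequality \cite{epni}.

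Let $P$ project onto the states with at most $n_{\max}$ photons in total. For Hermitian $R=PRP$ with $\Tr R^2=1$, consider
\begin{equation}
\Phi(R)=-\Tr R^2\ln R^2+\sum_k\mu_k\|[a_k,R]\|_2^2,
\end{equation}
with the commutators taken in the full Fock space. A minimizer exists by compactness. The eigenbasis expression in Eq.~(\ref{I}) shows that $\Phi(|R|)\le\Phi(R)$, so we take a minimizer $R\ge0$, with eigenvalues $\sigma_i$.

The map $\mathcal LY=\sum_k\mu_k[a_k^\dagger,[a_k,Y]]$ is symmetric for the product $\av{Y,Y'}=\Tr Y^\dagger Y'$, and it commutes with taking adjoints. Stationarity gives
\begin{equation}\label{EL}
P(\mathcal LR)P=\varphi(R),\qquad\varphi(x)=x\ln x^2+\lambda x,
\end{equation}
for a real multiplier $\lambda$.

Suppose that $Pv=v$ and $Rv=0$. The expectation of Eq.~(\ref{EL}) in $v$ gives $\sum_k\mu_k(\|\sqrt Ra_kv\|^2+\|\sqrt Ra_k^\dagger v\|^2)=0$. The kernel of $R$ within the range of $P$ is thus invariant under all $a_k$ and $Pa_k^\dagger$. If it were nonzero, it would contain the vacuum and then the whole range of $P$, which is impossible. So $R$ is positive definite on that range, and $\Phi$ is smooth near $R$.

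Let $\varphi_{ij}=[\varphi(\sigma_i)-\varphi(\sigma_j)]/(\sigma_i-\sigma_j)$, read as a derivative when $\sigma_i=\sigma_j$. The second-order condition for a minimum is
\begin{equation}
\mathcal H(Y)\equiv\av{Y,\mathcal LY}-\sum_{i,j}\varphi_{ij}|Y_{ij}|^2\ge0
\end{equation}
for Hermitian $Y=PYP$ with $\Tr RY=0$. It extends to non-Hermitian $Y$, since $\mathcal H(Y_1+iY_2)=\mathcal H(Y_1)+\mathcal H(Y_2)$ for Hermitian $Y_1$ and $Y_2$.

Fix $k$, and write $a=a_k$, $\mu=\mu_k$, and $\alpha=\Tr R^2a$. The direction $Y=aR-\alpha R$ is allowed, because $a$ preserves the range of $P$. By Eq.~(\ref{EL}), the sesquilinear form of $\mathcal H$ satisfies $\mathcal H(R,Y')=-2\Tr RY'$ for all $Y'=PY'P$. Hence $\mathcal H(aR)+2|\alpha|^2\ge0$.

The commutation relations give $\mathcal L(aR)=a\mathcal LR-\mu[a,R]$. Equation~(\ref{EL}) gives $\av{aR,a\mathcal LR}=\av{a^\dagger aR,\varphi(R)}$. In the eigenbasis of $R$, with $i$ and $j$ in the range of $P$, we obtain
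\begin{equation}
\begin{split}
\mathcal H(aR)&=\Sigma-2\sum_{\sigma_i=\sigma_j}|a_{ij}|^2\sigma_j^2,\\
\Sigma&=\sum_{\sigma_i\ne\sigma_j}|a_{ij}|^2\sigma_j^2(y_{ij}-1)[\mu-M(y_{ij})].
\end{split}
\end{equation}
Here $y_{ij}=\sigma_i/\sigma_j$, and $M(y)$ is given by the formula in Eq.~(\ref{M}) also for $y<1$, where it is negative. Since $|\alpha|^2\le\sum_i\sigma_i^2|a_{ii}|^2$, we conclude that $\Sigma\ge0$.

Define $y_0>1$ by $M(y_0)=\mu$, so that $\Delta_\mu=(y_0-1)/(y_0+1)$. For all positive $y\ne1$,
\begin{equation}\label{tangent}
(y-1)[\mu-M(y)]\le|M'(y_0)|\,(y-1)(y-y_0).
\end{equation}
For $y>1$ this follows from the convexity of $M$. For $y<1$ the left side is negative and the right side is positive.

Complete the eigenbasis with the Fock states outside the range of $P$, for which $\sigma_i=0$. Since $\Tr R^2[a,a^\dagger]=1$,
\begin{equation}
\begin{split}
&I(a,R^2)-\Delta_\mu\\
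&\quad=\sum_{i,j}|a_{ij}|^2[(\sigma_i-\sigma_j)^2-\Delta_\mu(\sigma_i^2-\sigma_j^2)].
\end{split}
\end{equation}
Terms with $\sigma_j=0$ are nonnegative. Terms with $\sigma_i=0<\sigma_j$ have $a_{ij}=0$. In the remaining terms the bracket equals $(1-\Delta_\mu)\sigma_j^2(y_{ij}-1)(y_{ij}-y_0)$. By Eq.~(\ref{tangent}), their sum is at least $(1-\Delta_\mu)\Sigma/|M'(y_0)|\ge0$. Thus the minimizer has $I(a_k,R^2)\ge\Delta_{\mu_k}$ for every $k$.

Now replace each $\mu_k$ by $\tau\mu_k$, with $0\le\tau\le1$, and let $\Gamma(\tau)$ be the minimum of $\Phi$. It is a minimum of affine functions with uniformly bounded slopes, so it is Lipschitz. Also $\Gamma(0)=0$. Wherever $\Gamma$ is differentiable, $\Gamma'(\tau)=\sum_k\mu_kI(a_k,R^2)$ at a minimizer. Therefore
\begin{equation}
\Gamma(1)\ge\sum_k\int_0^1\mu_k\Delta_{\tau\mu_k}\,d\tau=\sum_k\nu(\mu_k).
\end{equation}

Finally, given $\rho$ of finite energy, take $R\propto P\sqrt\rho P$ and let $n_{\max}\to\infty$. Then $(1+\sum_ka_k^\dagger a_k)^{1/2}(R-\sqrt\rho)\to0$ in Hilbert-Schmidt norm, so the commutator terms converge. The entropy also converges, since it is continuous on states of bounded energy \cite{winter}. This proves Eq.~(\ref{multi}).

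\end{document}
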